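\documentclass[11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\syl}{syl}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\St}{St}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\SN}{\mathfrak{SN}}
\newcommand{\ee}{\mathbf{e}}

\title[Maximal subgroups of periodic spinal groups]{Short conjugators and maximal subgroups\\ of periodic spinal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the criterion of Garciarena and Petschick for a constant spinal group to have only maximal subgroups of finite index. The theta maps used in earlier arguments are replaced by the choice of a shortest conjugator, and the group is not required to be branch. We also give a direct proof of their theorem that a periodic branch group can have a maximal subgroup of infinite index.
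\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Overview}

Write $\MF$ for the class of groups in which every maximal subgroup has finite index. Finitely generated branch groups occur both inside and outside this class. Pervova proved that the periodic Grigorchuk and GGS groups belong to $\MF$, see \cite{Per05}, and her method was carried over to further spinal groups in \cite{AKT16,KT18,FT22}. The first examples outside $\MF$ are due to Bondarenko \cite{Bon10}, and the first explicit maximal subgroups of infinite index to Francoeur and Garrido \cite{FG18}.

Garciarena and Petschick \cite{GP24} advanced both lines of work. They considered constant spinal groups $G=\langle R\cup D\rangle$, which are generated by a finite group $R$ of rooted automorphisms and a finite group $D$ of directed automorphisms. Their main theorem is a criterion for such a group to lie in $\MF$. They also constructed a periodic branch group outside $\MF$. The purpose of this paper is to give simpler proofs of these two results. Apart from textbook group theory, everything we use is proved below. References to \cite{GP24} are to the arXiv version.

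\subsection*{Results on membership in $\MF$}

The criterion is phrased in terms of \emph{filling} directed elements. This is a condition on a finite graph that records the sections of the element; see Definition~\ref{def:filling}.

\begin{theorem}\label{thm:main}
Let $G=\langle R\cup D\rangle$ be a periodic constant spinal group with $D$ nilpotent. Suppose that $D$ has a proper subgroup $E$ such that all elements of $D\smallsetminus E$ are filling. Then $G\in\MF$.
\end{theorem}

This contains the original criterion, in which $\SN(G)$ denotes the stabilised nucleus, recalled in Section~\ref{sub:germs}.

\begin{corollary}[{\cite[Section~3.7]{GP24}}]\label{cor:GP}
Let $G=\langle R\cup D\rangle$ be a constant spinal group with $\SN(G)=D$, where $D$ is nilpotent and consists of compatible elements. Suppose that, for some prime power $p^n$ and some epimorphism $\eta\colon D\to\Z/p^n\Z$, every element mapped to a unit is filling. Then $G\in\MF$.
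\end{corollary}

We keep Pervova's plan, which is to find the generators of $G$, one after another, in the projections of a dense subgroup. The difficult step is to find a rooted element. In \cite{Per05,AKT16,KT18,GP24} one starts from an element $rg$, with $r\in R$ and $g\in G'$, and shortens $g$ by iterating so-called theta maps. These maps produce commutators $g=[r,h]$. The length of such a commutator need not drop, and the cases in which it does not have to be analysed through the shape of the words involved.

Our observation is that one should measure the conjugator $h$ in $r[r,h]=r^h$ instead. On passing to a projection, $h$ is replaced by a quotient of just two of its sections. If $h$ is as short as possible, adding two inequalities then shows that $h$ is directed. This argument, Lemmas~\ref{lem:edge} and~\ref{lem:fork}, takes the place of the theory of theta maps in \cite[Sections~3.4--3.6]{GP24}. Minimising a length over all projections at once is a device also found in \cite{FT22}.

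One must also know that a proper dense subgroup has proper projections. For this, \cite{GP24} appeals to a theorem of Francoeur \cite{Fra20} on branch groups, although $G$ is not assumed to be branch. We prove the required statement directly in Proposition~\ref{prop:proper}, so that the criterion is obtained without this additional assumption.

\subsection*{Results on non-membership in $\MF$}

\begin{theorem}[{\cite[Section~5]{GP24}}]\label{thm:outside}
There is a finitely generated periodic branch group with a maximal subgroup of infinite index.
\end{theorem}

The proof in \cite{GP24} combines a periodicity criterion from \cite{Pet23}, a description of finitary elements, a layer-climbing result and Francoeur's theorem. We give a single group, with $R=\Alt(6)$ and $D\cong\Alt(5)$, and an explicit subgroup for which all assertions can be checked by hand. The choice of the subgroup and the proof of its maximality are adapted from Petschick's later paper \cite{Pet25}.

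\subsection*{Organisation}

Section~\ref{sec:prelim} treats constant spinal groups and their dense subgroups. Theorem~\ref{thm:main} and Corollary~\ref{cor:GP} are proved in Section~\ref{sec:finite}, and Section~\ref{sec:application} applies them to multi-GGS groups. Section~\ref{sec:infinite} contains the proof of Theorem~\ref{thm:outside}.

\section{Constant spinal groups and their dense subgroups}\label{sec:prelim}

\subsection{Sections and projections}

For a finite set $X$, let $X^*$ be the rooted tree of words over $X$. Its $n$th \emph{layer} is $X^n$, and its \emph{rays} are the infinite words. Automorphisms act on the left, and we put $f^g=g^{-1}fg$ and $[f,g]=f^{-1}f^g$. The \emph{section} $g|_u$ of an automorphism $g$ at $u\in X^*$ is defined by $g(uv)=g(u)\,g|_u(v)$. We have
\begin{equation}\label{eq:rules}
(fg)|_u=f|_{g(u)}\,g|_u,\qquad\text{and}\qquad f^g|_u=(f|_{g(u)})^{g|_u}\ \text{ if $f$ fixes $g(u)$.}
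\end{equation}
The \emph{projection} of a group $M$ of automorphisms at $u$ is the group
\[
M_u=\{g|_u\mid g\in M,\ g(u)=u\}.
\]
Clearly $M_{uv}=(M_u)_v$. We write $\St_M(n)$ for the pointwise stabiliser of $X^n$ in $M$.

\subsection{Constant spinal groups}

Let $R$ be a finite group with identity $e$, and take the set $R$ itself as the alphabet $X$. An element $r\in R$ acts on $X^*$ by multiplying the first letter of a word by $r$ from the left. These automorphisms are called \emph{rooted}. An automorphism $d$ fixing every letter is \emph{directed} if $d|_e=d$ and $d|_x\in R$ for all letters $x\neq e$. It is determined by these rooted sections, so every group of directed automorphisms is finite.

A \emph{constant spinal group} is a group $G=\langle R\cup D\rangle$, where $D$ is a group of directed automorphisms such that the sections $d|_x$, with $d\in D$ and $x\neq e$, generate $R$. From now on $G$ denotes such a group. It is finitely generated, it contains all sections of its elements, and it is residually finite because the $\St_G(n)$ intersect trivially.

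Put $K=\St_G(1)$. Then $G=R\ltimes K$, and $K$ is the stabiliser in $G$ of each single letter. Since $d^r|_x=d|_{rx}$ for $d\in D$ and $r\in R$, the homomorphism $K\to G$, $k\mapsto k|_x$, is onto for every $x\in X$.

We write $\ee^n$ for the word consisting of $n$ letters $e$, and $M_{(n)}$ for the projection of $M$ at $\ee^n$. Note that a directed element of $M$ lies in every $M_{(n)}$.

The \emph{syllable length} $\syl(g)$ of $g\in G$ is the least $\ell$ for which one can write
\begin{equation}\label{eq:form}
g=r\,d_1^{r_1}\cdots d_\ell^{r_\ell}\qquad\text{with } r,r_i\in R\text{ and } d_i\in D.
\end{equation}
It is subadditive, invariant under inversion, and vanishes exactly on $R$. The following facts are standard.

\begin{lemma}\label{lem:length}
Let $g\in G$.
\begin{enumerate}
\item We have $\sum_{x\in X}\syl(g|_x)\leq\syl(g)$.
\item If $g\in K$ and $\syl(g|_e)\geq\syl(g)$, then $g\in D$.
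\item We have $g|_u\in R\cup D$ for all sufficiently long words $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take \eqref{eq:form} with $\ell=\syl(g)$. Then
\begin{equation}\label{eq:sectionform}
g|_x=d_1|_{r_1x}\cdots d_\ell|_{r_\ell x},
\end{equation}
where the $i$th factor is $d_i$ if $r_ix=e$ and is rooted otherwise. This gives (1). In the situation of (2), it forces $r_i=e$ for all $i$, while $r=e$ because $g\in K$. Finally, $r_i\neq r_{i+1}$ by the minimality of $\ell$. Hence $\syl(g|_x)<\ell$ if $\ell\geq2$, whereas $g|_x\in R\cup D$ if $\ell\leq1$. Statement (3) follows.
\end{proof}

\subsection{Germs and stabilised sections}\label{sub:germs}

Let $g\in G$ and let $\xi$ be a ray. By Lemma~\ref{lem:length}(3), the sections of $g$ at the prefixes of $\xi$ are eventually equal to a fixed element of $D$. We call this element the \emph{germ} $g|_\xi$. It is trivial for all but finitely many rays: if all sections of $g$ on $X^n$ lie in $R\cup D$, then only the rays $ueee\dots$ with $u\in X^n$ can have a non-trivial germ. From \eqref{eq:rules} we get
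\begin{equation}\label{eq:germ}
(fg)|_\xi=f|_{g(\xi)}\,g|_\xi.
\end{equation}
Therefore
\[
\delta\colon G\to D/D',\qquad \delta(g)=\prod_\xi g|_\xi D',
\]
is a homomorphism. It is onto, since $\delta(d)=dD'$ for $d\in D$. This is the map $\delta$ of \cite{GP24}.

The \emph{stabilised section} of $g$ at a word $u$ is $g\|_u=g^m|_u$, where $m$ is the length of the $\langle g\rangle$-orbit of $u$. If $g\|_u$ has finite order for all $u$ in some layer, then $g$ has finite order. For a letter $x$, the element $g\|_x$ is the product, in some order, of the sections of $g$ along the orbit of $x$. Thus $\syl(g\|_x)\leq\syl(g)$.

The \emph{stabilised nucleus} $\SN(G)$ consists of the elements that occur as $g\|_u$ for some fixed $g\in G$ and arbitrarily long words $u$. Since $g\|_{ux}=(g\|_u)\|_x$, all stabilised sections of $g$ have length at most $\syl(g)$, so there are only finitely many of them. Hence $g\|_u\in\SN(G)$ for all sufficiently long $u$. We conclude, as in \cite{Pet23}, that
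\begin{equation}\label{eq:SN}
\text{if $\SN(G)\subseteq R\cup D$, then $G$ is periodic.}
\end{equation}
Strictly speaking, $\SN(G)$ always contains the rooted sections of the elements of $D$, so the hypothesis $\SN(G)=D$ of Corollary~\ref{cor:GP} should be read as disregarding rooted elements. We use only the inclusion in \eqref{eq:SN}.

\subsection{Dense subgroups}

A subgroup is \emph{dense} if it is dense in the profinite topology, that is, if it lies in no proper subgroup of finite index. A maximal subgroup of infinite index is proper and dense. Density passes to images under epimorphisms. If $M$ is dense in $G$, then $M\cap K$ is dense in $K$, the group $M$ is transitive on $X$, and $\delta(M)=D/D'$.

The aim of this subsection is Proposition~\ref{prop:proper}. The commutator argument in the first half of the next proof is familiar from the theory of subdirect products, cf.\ \cite{BM09}. Subdirect products are used in a similar way for maximal subgroups in \cite{GW03}.

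\begin{lemma}\label{lem:ji}
If $G$ is periodic and $|R|\geq3$, then every non-trivial normal subgroup $N$ of $G$ has finite index.
\end{lemma}

\begin{proof}
The projection $N_x$ is normal in $G$, and conjugation by $R$ shows that it does not depend on the letter $x$. By induction, $N_u=N_{(n)}$ is normal for all $u\in X^n$.

Suppose first that $N_e$ has finite index. Then so does
\[
L=\{k\in K\mid k|_x\in N_e\text{ for all }x\in X\}.
\]
For every letter $x$ we have $L\leq NK(x)$, where $K(x)$ is the kernel of $k\mapsto k|_x$ on $K$. The iterated commutator of the $|X|$ normal subgroups $K(x)$ of $K$ lies in their intersection, which is trivial. So $LN/N$ is nilpotent. Being finitely generated and periodic, it is finite, and $N$ has finite index. By induction, it now suffices to find some $N_{(n)}$ of finite index.

As $N\neq1$, some $N_{(n)}$ is not contained in $K$. Choose $n\geq0$, $g\in N_{(n)}\smallsetminus K$ and $x\in X$ so that $\mu=\syl(g|_x)$ is as small as possible. Replacing $g$ by $g^x$, we may assume $x=e$. Put $y=g(e)\neq e$ and $h=g|_e$. For every $d\in D$,
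\[
[d,g]|_e=d^{-1}(d|_y)^h\in N_{(n+1)}.
\]
If $(d|_y)^h$ is rooted for all $d\in D$, then $G=RN_{(n+1)}$ and we are done.

Otherwise $\mu\geq1$, and $d|_y\neq e$ for some $d\in D$. Write $h=qk^{-1}$ with $q\in R$ and $k\in K$, so that $\syl(k)=\mu$, and put $s=(d|_y)^q\neq e$. Conjugating the displayed element by $k$ and inverting it, we obtain $s^{-1}d^k\in N_{(n+1)}\smallsetminus K$. The section of this element at a letter $z$ is $(d|_z)^{k|_z}$. The minimality of $\mu$ therefore gives
\[
\mu\leq2\syl(k|_z)\quad\text{for }z\neq e,\qquad\text{and}\qquad\mu\leq2\syl(k|_e)+1.
\]
There are at least two letters $z\neq e$. By Lemma~\ref{lem:length}(1), both satisfy $\syl(k|_z)=\mu/2$, and $\syl(k|_e)=0$. Hence $\mu$ is even and at most $1$, contrary to $\mu\geq1$.
\end{proof}

\begin{proposition}\label{prop:proper}
If $G$ is periodic and $|R|\geq3$, then every projection of a proper dense subgroup of $G$ is a proper dense subgroup of $G$.
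\end{proposition}

\begin{proof}
It suffices to consider projections at letters. Let $M$ be dense and put $H=M\cap K$. Then $H$ is dense in $K$, so each $M_x=H|_x$ is dense in $G$. By \eqref{eq:rules} and the transitivity of $M$ on $X$, the groups $M_x$ are conjugate in $G$. Assume that one of them, hence each of them, equals $G$. We must show that $M=G$.

For $Y\subseteq X$, let $K(Y)$ be the group of all $k\in K$ with trivial sections at the letters in $Y$. We prove $HK(Y)=K$ by induction on $|Y|$. For $Y=X$ this says that $K\leq M$, whence $M=MK=G$.

The case $Y=\varnothing$ is trivial. Suppose that $HK(Y)=K$, and let $x\notin Y$. The group $L=(H\cap K(Y))|_x$ is normalised by $H|_x=G$. By Lemma~\ref{lem:ji} and residual finiteness, $L$ is an intersection of normal subgroups $N$ of finite index in $G$. For such an $N$, the group
\[
W=\{k\in K(Y)\mid k|_x\in N\}
\]
is normal in $K$, has finite index in $K(Y)$, and contains $H\cap K(Y)$. Thus $HW$ has finite index in $HK(Y)=K$, and $HW=K$ by density. Dedekind's law gives $K(Y)=(H\cap K(Y))W=W$. As this holds for every $N$, we get $K(Y)|_x=L$. In other words, $K(Y)=(H\cap K(Y))\,K(Y\cup\{x\})$, and so $HK(Y\cup\{x\})=K$.
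\end{proof}

\section{Groups whose maximal subgroups have finite index}\label{sec:finite}

\subsection{Strategy}

By Proposition~\ref{prop:proper}, a proper dense subgroup may be replaced by any of its projections or conjugates. Using such replacements, we make it contain a filling element, then a rooted element, then all of $R$, and finally all of $D$. The first and the last two of these steps streamline arguments from \cite{GP24}. The second step is where the proofs differ.

\subsection{Filling elements}

The following notions are due to \cite{GP24}. An element $d\in D$ is \emph{compatible} if, for $x\in R\smallsetminus R'$, the coset $d|_xR'$ depends only on $xR'$. To such an element we attach a labelled directed graph $\mathcal R(d)$ with vertex set $R/R'$. For every vertex $\beta=rR'$, and every integer $l\geq1$ smaller than the order of $\beta$, there is an edge
\[
\beta\xrightarrow{\ l\ }d|_{r^l}R'.
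\]
A vertex $\alpha$ is a \emph{forking point} if there are two closed directed paths at $\alpha$ whose first edges have different labels and whose lengths are coprime. In particular, $\alpha$ then has order at least $3$. The \emph{reach closure} of $\alpha$ is the smallest subgroup of $R/R'$ that contains $\alpha$ and that no edge leaves.

\begin{definition}\label{def:filling}
A compatible element $d$ is \emph{filling at $\alpha$} if $\alpha$ is a forking point of $\mathcal R(d)$ and
\[
\langle\, t|_s\mid s\in S\,\rangle=R
\]
for every $D$-conjugate $t$ of $d$ and every set $S\subseteq R$ of representatives of the non-trivial cosets in the reach closure of $\alpha$. It is \emph{filling} if it is filling at some vertex.
\end{definition}

Conjugation by $D$ does not change the sections $d|_x$, $x\neq e$, modulo $R'$. So if $d$ is filling at $\alpha$, then so are its $D$-conjugates.

Every element that is filling in the sense of \cite{GP24} is filling in the above sense. There, one of the two labels at a forking point must in addition be coprime to the order of $d$, which we do not need. Also, $S$ there includes an arbitrary representative of the trivial coset; choosing $e$ and reducing modulo $K$ yields our condition.

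\subsection{Finding a directed element}

\begin{lemma}\label{lem:directed}
Let $G$ be periodic, let $D'\leq E<D$, and let $M\leq G$ be dense. Then some projection of $M$ contains an element of $D\smallsetminus E$.
\end{lemma}

\begin{proof}
Choose $g\in M$ with $\delta(g)\notin E/D'$. The orbits of $\langle g\rangle$ on the set of rays are finite. If the orbit of $\xi$ has length $m$, then by \eqref{eq:germ} the germ $g^m|_\xi$ is the product of the germs of $g$ along this orbit. So $\delta(g)$ is a product of cosets $g^m|_\xi D'$, one for each orbit, and one of these germs $d=g^m|_\xi$ lies outside $E$. For a sufficiently long prefix $u$ of $\xi$, we have $g^m(u)=u$ and $g^m|_u=d$. Hence $d\in M_u$.
\end{proof}

\subsection{Finding a rooted element}

The basic move is the following instance of \eqref{eq:rules}. If $d\in M\cap D$ and $m\in M$, then
\begin{equation}\label{eq:move}
(d|_{m(e)})^{m|_e}=d^m|_e\in M_{(1)}.
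\end{equation}
Since $G=RK$, every conjugate of a rooted element $s$ can be written as $r^h$ with $r\in sR'$ and $h\in K$.

\begin{lemma}\label{lem:edge}
Let $M\leq G$ contain a compatible element $d\in D$, and let $\beta\xrightarrow{\,l\,}\gamma$ be an edge of $\mathcal R(d)$. Suppose that $r^h\in M$ with $r\in\beta$ and $h\in K$. Then $s^{k}\in M_{(1)}$ for some $s\in\gamma$ and $k\in K$ with
\[
\syl(k)\leq\syl(h|_e)+\syl(h|_{r^l})\leq\syl(h).
\]
\end{lemma}

\begin{proof}
The element $m=(r^l)^h$ lies in $M$, and it satisfies
\[
m(e)=r^l\qquad\text{and}\qquad m|_e=(h|_{r^l})^{-1}\,h|_e.
\]
Write $m|_e=qk$ with $q\in R$ and $k\in K$, and put $s=(d|_{r^l})^q\in\gamma$. Then $s^k\in M_{(1)}$ by \eqref{eq:move}. The first inequality holds because $\syl(k)=\syl(m|_e)$. The second is Lemma~\ref{lem:length}(1), as $r^l\neq e$.
\end{proof}

\begin{lemma}\label{lem:fork}
Let $M\leq G$ be a dense subgroup containing a compatible element $d\in D$, and let $\alpha$ be a forking point of $\mathcal R(d)$. Then $r^h\in M_{(n)}$ for some $n\geq0$, $r\in\alpha$ and $h\in D$.
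\end{lemma}

\begin{proof}
Consider all triples $(n,r,h)$ with $n\geq0$, $r\in\alpha$, $h\in K$ and $r^h\in M_{(n)}$. Such a triple exists. Indeed, some edge ends at $\alpha$, so $d|_x\in\alpha$ for some $x\neq e$, and we may apply \eqref{eq:move} to an element $m\in M$ with $m(e)=x$. Choose a triple with $\syl(h)$ minimal.

Let $i\neq j$ be the first labels of two closed paths at $\alpha$. Recall that $d$ lies in all the groups $M_{(n)},M_{(n+1)},\dots$, so we can apply Lemma~\ref{lem:edge} to the successive edges of either path. This leads to a new triple. Its conjugator has length at most $\syl(h|_e)+\syl(h|_{r^i})$ for the first path, and at most $\syl(h|_e)+\syl(h|_{r^j})$ for the second. By minimality, both bounds are at least $\syl(h)$. The letters $e$, $r^i$ and $r^j$ are distinct, so Lemma~\ref{lem:length}(1) gives
\[
2\syl(h)\leq2\syl(h|_e)+\syl(h|_{r^i})+\syl(h|_{r^j})\leq\syl(h|_e)+\syl(h).
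\]
Thus $\syl(h|_e)\geq\syl(h)$, and $h\in D$ by Lemma~\ref{lem:length}(2).
\end{proof}

\subsection{Finding the remaining generators}

\begin{lemma}\label{lem:allR}
Let $M\leq G$ contain an element $d\in D$ that is filling at $\alpha$, and a rooted element $r\in\alpha$. Then $R\leq M_{(n)}$ for all large $n$.
\end{lemma}

\begin{proof}
Put $Q_n=M_{(n)}\cap R$. By \eqref{eq:move}, we have $d|_q\in Q_{n+1}$ for all $q\in Q_n\smallsetminus\{e\}$. In particular, if $Q_n$ meets a coset $\beta$ and there is an edge $\beta\to\gamma$, then $Q_{n+1}$ meets $\gamma$. So the cosets that meet $Q_n$ for all large $n$ form a subgroup of $R/R'$ that no edge leaves. This subgroup contains $\alpha$, because two closed paths of coprime lengths combine to closed paths of every sufficiently large length. Hence it contains the reach closure of $\alpha$. For all large $n$, the group $Q_n$ thus contains a set $S$ as in Definition~\ref{def:filling}, and then $Q_{n+1}=R$.
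\end{proof}

\begin{lemma}\label{lem:allD}
Let $D$ be nilpotent, and let $M\leq G$ be a dense subgroup with $R\leq M_{(n)}$ for all $n\geq0$. Then $M_{(n)}=G$ for all large $n$.
\end{lemma}

\begin{proof}
Let $g\in M_{(n)}$ and $x\in X$, and put $y=g(x)$. Regard $x$ and $y$ as rooted elements. Then $y^{-1}gx\in M_{(n)}$ fixes $e$ and has section $g|_x$ there, so $g|_x\in M_{(n+1)}$. By induction, $M_{(n)}$ contains the sections on $X^n$ of all elements of $M$. Consequently every germ of an element of $M$ lies in $M_{(n)}$ for all large $n$. These germs generate $D$ modulo $D'$, because $\delta(M)=D/D'$. As $D$ is finite and nilpotent, they generate $D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:GP}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $D$ is nilpotent, $ED'$ is a proper subgroup of $D$, so we may assume $D'\leq E$. The existence of a forking point implies $|R|\geq3$. By Proposition~\ref{prop:proper}, the set of proper dense subgroups of $G$ is closed under taking projections, and it is clearly closed under conjugation. Suppose that it has a member $M$.

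By Lemma~\ref{lem:directed}, we may assume that $M$ contains an element $d\in D\smallsetminus E$, which is filling at some vertex $\alpha$. By Lemma~\ref{lem:fork}, we may assume that $M$ also contains $r^h$ for some $r\in\alpha$ and $h\in D$. Replacing $M$ and $d$ by their conjugates under $h^{-1}$, we arrange that $d,r\in M$. By Lemma~\ref{lem:allR}, we may pass to a further projection and assume that $R\leq M_{(n)}$ for all $n\geq0$. Now Lemma~\ref{lem:allD} shows that some projection of $M$ equals $G$, a contradiction.

So $G$ has no proper dense subgroup, and in particular no maximal subgroup of infinite index.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GP}]
The group $G$ is periodic by \eqref{eq:SN}. Apply Theorem~\ref{thm:main} with $E=\eta^{-1}(p\Z/p^n\Z)$.
\end{proof}

\section{An application of Theorem~\ref{thm:main}}\label{sec:application}

A constant spinal group with cyclic rooted group is a \emph{multi-GGS group}. The following result of \cite{GP24} includes the theorems of \cite{Per05} and \cite{AKT16} on membership in $\MF$ for periodic GGS and multi-GGS groups over an odd prime.

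\begin{corollary}
Let $G$ be periodic, with $R$ cyclic of prime power order $m>1$. Suppose that $d|_x$ generates $R$ for some $d\in D$ and some generator $x$ of $R$. Then $G\in\MF$.
\end{corollary}

\begin{proof}
The group $D$ is abelian and all its elements are compatible. The non-generators of $R$ form a subgroup, so the elements $d$ for which $d|_x$ does not generate $R$ form a proper subgroup $E$ of $D$. Let $d\in D\smallsetminus E$ and put $s=\prod_{z\neq e}d|_z$.

If $s$ generated $R$, then $g=sd$ would permute $X$ in an $m$-cycle and satisfy $g^m|_e=g$, so it would have infinite order. Hence $s$ is not a generator. Besides $r=d|_x$, there is therefore a generator $r'=d|_z$ with $z\notin\{e,x\}$. In $\mathcal R(d)$, every generator of $R$ has an edge to $r$ and a differently labelled edge to $r'$. The closed paths $r\to r$ and $r\to r'\to r$ make $r$ a forking point, with reach closure $R$. Thus $d$ is filling, and Theorem~\ref{thm:main} applies.
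\end{proof}

\section{A maximal subgroup of infinite index}\label{sec:infinite}

Write $(u:g)$ for the automorphism that acts as $g$ on the subtree below $u$ and fixes all other vertices. A group $G$ is \emph{branch} if it is transitive on each layer and if, for each $n$, its elements of the form $(u:g)$ with $u\in X^n$ generate a subgroup of finite index.

Let $R=\Alt(6)$, and put
\[
a=(1\,2\,3\,4)(5\,6),\qquad b=(1\,2\,4\,3)(5\,6),\qquad c=ba^{-1}=(1\,3\,4).
\]
For $\sigma\in\Alt(5)$, let $d_\sigma$ be the directed automorphism with
\[
d_\sigma|_a=\sigma,\qquad d_\sigma|_b=\sigma^{(5\,6)},\qquad d_\sigma|_x=e\quad\text{for }x\notin\{e,a,b\}.
\]
These elements form a group $D\cong\Alt(5)$. The groups $D|_a$ and $D|_b$ are distinct point stabilisers in $\Alt(6)$, so $G=\langle R\cup D\rangle$ is a constant spinal group. Put $T=\{d_\sigma\mid\sigma\in\Alt(4)\}$.

The first lemma follows the classical length induction, cf.\ \cite{GS83,Pet23}. The second uses a commutator computation from \cite{GP24}.

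\begin{lemma}\label{lem:periodic}
The group $G$ is periodic.
\end{lemma}

\begin{proof}
Suppose not, and let $g$ be any element of infinite order whose syllable length $\ell$ is minimal. Write it as in \eqref{eq:form}, so that $g(e)=r$. Some stabilised section $f=g\|_x$ with $x\in X$ has infinite order, and so $\syl(f)=\ell$.

Put $C=\langle r\rangle^x$. The orbit of $x$ is $\langle r\rangle x=xC$. By \eqref{eq:sectionform}, $f$ is a product of the elements $d_i|_z$ with $1\leq i\leq\ell$ and $z\in r_ixC$, each occurring once. Since $\syl(f)=\ell$, every coset $r_ixC$ contains $e$, and hence equals $C$. Thus $f$ lies in the group generated by $D$ and the groups $D|_z$ with $z\in C\smallsetminus\{e\}$.

As $f\notin D$, the cyclic group $C$ contains $a$ or $b$. Elements of $\Alt(6)$ have order at most $5$, and $\langle a\rangle\neq\langle b\rangle$. Therefore $g(e)=r$ has order $4$, and $C$ contains only one of $a$ and $b$. It follows that $f(e)$ lies in $D|_a$ or in $D|_b$, and these groups have no element of order $4$. But $f$ is also a shortest element of infinite order, so $f(e)$ has order $4$ by what we have just proved. This is a contradiction.
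\end{proof}

\begin{lemma}\label{lem:layered}
We have $(u:g)\in G$ for all $u\in X^*$ and $g\in G$.
\end{lemma}

\begin{proof}
The set $L=\{g\in G\mid(a:g)\in G\}$ is a normal subgroup of $G$, because $K|_a=G$. Conjugation by $R$ shows that $(x:g)\in G$ for all $g\in L$ and $x\in X$.

Choose non-commuting $\sigma,\tau\in\Alt(4)$. The non-trivial first layer sections of $d_\tau^c$ are at $c^{-1}$, $c^{-1}a$ and $c^{-1}b=a$. Since $c$ has order $3$, while $a$ and $b=ca$ have order $4$, neither $c^{-1}$ nor $c^{-1}a$ lies in $\{e,a,b\}$. Hence
\[
[d_\sigma,d_\tau^c]=(a:[\sigma,\tau]).
\]
As $R$ is simple, $R\leq L$. For $d\in D$, the identity $d=(e:d)(a:d|_a)(b:d|_b)$ now gives $d\in L$. So $L=G$, and the claim follows by induction on the length of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outside}]
Let $F$ be the group generated by all $(u:r)$ with $u\in X^*$ and $r\in R$. By Lemma~\ref{lem:layered} we have $F\leq G$, and $\St_G(n)$ is the product of the groups $(u:G)$ with $u\in X^n$. Moreover, $F$ is transitive on each layer, and $G=F\St_G(n)$ for every $n$. Hence $G$ is branch. It is finitely generated, and it is periodic by Lemma~\ref{lem:periodic}. Put
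\[
M=\{g\in G\mid g|_\xi\in T\text{ for every ray }\xi\}.
\]
This is a subgroup by \eqref{eq:germ}, and it contains $F$ and all the groups $(u:T)$.

Let $d\in D\smallsetminus T$ and $g_n=(\ee^na:d)$. For $m\neq n$, the element $g_m^{-1}g_n$ has germ $d$ at the ray $\ee^naeee\dots$. So the cosets $g_nM$ are distinct, and $M$ has infinite index.

Finally, let $g\in G\smallsetminus M$. Then $d=g|_u\in D\smallsetminus T$ for some word $u$, say of length $n$. The group $\langle M,g\rangle$ contains $(u:T)$ and $(g(u):T)^g=(u:T^d)$. The groups $T$ and $T^d$ correspond to distinct point stabilisers in $\Alt(5)$, so they generate $D$. Thus $\langle M,g\rangle$ contains $(u:D)$ as well as $(u:R)$, and hence $(u:G)$. Conjugating by $F$, we see that it contains $\St_G(n)$, and therefore $F\St_G(n)=G$. So $M$ is maximal.
\end{proof}

\end{document}
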